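\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jx}{\langle x\rangle}
\begin{document}
\title[Gaussian lower bounds for measurable coefficients]{Gaussian lower bounds within characteristic hyperplanes for measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Gaussian lower bounds of Escauriaza, Kenig, Ponce and Vega for one time slice of a solution are extended, with the same rates, to parabolic equations in $\Rn$ whose time-independent coefficients are only bounded and measurable. Nothing is assumed about the coefficients at infinity. The solution may change sign, but its total heat, or a corresponding moment when there are lower order terms, must be nonzero. In general this hypothesis cannot be omitted. We remove it, and so prove the Landis--Oleinik conjecture, for $\rho(x)\partial_tu=\Delta u$ with any measurable $\rho$ bounded above and below, and for all self-adjoint periodic operators without eigenvalues.
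\end{abstract}
\maketitle

\section{Introduction}\label{S:1}
The following question goes back to E.M. Landis and O.A. Oleinik \cite[\S4]{lo}:

\medskip
{\it Consider a uniformly parabolic equation in $\Rn\times[0,T]$ with time-independent coefficients. Is zero the only bounded solution which is $O(e^{-|x|^{2+\e}})$ at time $T$, for some $\e>0$?}
\medskip

They conjectured that it is, under conditions on the coefficients at infinity which they left open. Escauriaza, Kenig, Ponce and Vega \cite{ekpv} proved this when the principal part is the heat operator. They also showed that $u(\cdot,T)$, unless it is zero, has $L^2$-norm at least $e^{-N|y|^2}$ on $B_{|y|/2}(y)$ and at least $e^{-N|y|^2\log|y|}$ on $B_1(y)$, for large $|y|$. Nguyen \cite{ng} obtained these results for Lipschitz leading coefficients whose gradient is $O(|x|^{-1-\e})$. Wu and Zhang \cite{wz} proved the uniqueness statement when the gradient is at most $E/|x|$, with $E$ small. These works rely on Carleman inequalities or frequency functions. Their hypotheses exclude rough media, and also smooth media which remain heterogeneous at infinity, such as periodic ones.

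In this paper we assume neither regularity nor any behavior at infinity. Throughout, $n\ge2$ and $u$ is a real bounded weak solution of
\begin{equation}\label{E:eq}
\rho(x)\partial_tu=\dv\left(A(x)\nabla u\right)+b(x)\cdot\nabla u+c(x)u\quad\text{in }\Rn\times(0,T]\ .
\end{equation}
The coefficients are real and measurable, $A$ is symmetric, and for some $M\ge1$
\[
M^{-1}\le\rho\le M\ ,\quad M^{-1}|\xi|^2\le A\xi\cdot\xi\le M|\xi|^2\ ,\quad |b|+|c|\le M\ .
\]
We write \eqref{E:eq} as $\partial_tu+Lu=0$ and set $f=u(\cdot,T)$ and $d\mu=\rho\,dx$. Lebesgue norms are taken with respect to $\mu$. The ball with center $y$ and radius $r$ is $B_r(y)$, and $B_r=B_r(0)$.

\begin{theorem}\label{T:1}
Assume that $b=0$, $c=0$, $f\in L^1(\Rn)$ and $\int f\,d\mu\ne0$. Then there is $N=N(n,M)$ such that, for all sufficiently large $|y|$,
\begin{equation}\label{E:G}
\|u(\cdot,T)\|_{L^2(B_r(y))}\ge\left(\frac r{|y|}\right)^{N|y|^2/T}\ ,\ \text{when}\ 1\le r\le\frac{|y|}2\ .
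\end{equation}
\end{theorem}

The choices $r=|y|/2$ and $r=1$ give the two bounds of \cite{ekpv}. The theorem may also be read as a version of Aronson's lower bound \cite{ar} for solutions which change sign, and his upper bound shows that the Gaussian rate is optimal.

It holds in a class where unique continuation is false. For $n\ge3$, Filonov \cite{fi} constructed a H\"older continuous $A$ for which $-\dv(A\nabla)$ has a compactly supported eigenfunction $\phi$. If $\lambda$ is the eigenvalue, the solution $e^{-\lambda t}\phi$ shows that the condition $\int f\,d\mu\ne0$ cannot be dropped.

When there are lower order terms, the constant function in this condition is replaced by solutions of the adjoint equation
\begin{equation}\label{E:adj}
\dv(A\nabla h)-\dv(bh)+ch=\lambda\rho h\quad\text{in }\Rn\ .
\end{equation}
We say that $f$ \emph{decays superexponentially} if $e^{k|x|}f$ is bounded for every $k$.

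\begin{theorem}\label{T:2}
Assume that $f$ decays superexponentially and fix $\lambda>\lambda_0=\operatorname{ess\,sup}(c/\rho)$.
\begin{itemize}
\item If $\int fh\,d\mu\ne0$ for every positive solution $h$ of \eqref{E:adj}, there is $N$ such that \eqref{E:G} holds for all large $|y|$.
\item If $\int fh\,d\mu\ne0$ for one positive solution $h$ of \eqref{E:adj}, there is $N$ such that
\begin{equation}\label{E:A}
\|u(\cdot,T)\|_{L^2(B_{3R}\setminus B_R)}\ge e^{-NR^2}\ ,\ \text{when}\ R\ge N\ .
\end{equation}
\end{itemize}
\end{theorem}

Thus, whatever the coefficients, a counterexample to the conjecture must be orthogonal at time $T$ to all the positive solutions of \eqref{E:adj}, for all $\lambda>\lambda_0$.

For two classes of media no condition on the moments is needed. The first consists of the isotropic equations $\partial_tu=a(x)\Delta u$, where $a=1/\rho$ is an arbitrary measurable function bounded above and below.

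\begin{theorem}\label{T:3}
Assume that $A$ is the identity matrix and $b=0$.
\begin{itemize}
\item If $c=0$, $u\not\equiv0$ and $|f|\le Ce^{-|x|^q}$ for some $q>4/3$, there is $N$ such that \eqref{E:G} holds for all large $|y|$.
\item If $c=0$ and $|f|\le C_ke^{-k|x|^2}$ for every $k\ge1$, then $u\equiv0$.
\item If $c$ is any bounded function and $|f|\le Ce^{-|x|^p}$ for some $p>8/3$, then $u\equiv0$.
\end{itemize}
\end{theorem}

The second class consists of periodic media, which may be anisotropic.

\begin{theorem}\label{T:4}
Assume that $b=0$, that $A$, $\rho$ and $c$ are $\Z^n$-periodic and that $L$ has no eigenvalues in $L^2(\Rn)$.
\begin{itemize}
\item If $u\not\equiv0$ and $f$ decays superexponentially, then \eqref{E:A} holds for some $N$.
\item If $|f|\le C_ke^{-k|x|^2}$ for every $k\ge1$, then $u\equiv0$.
\end{itemize}
\end{theorem}

The absence of eigenvalues is known, for instance, for periodic Schr\"odinger operators \cite{th} and for smooth periodic operators which are invariant under $x_1\mapsto-x_1$ \cite{fr}; see \cite{ku} for other cases. The periodic extension of Filonov's example shows that this hypothesis cannot be omitted.

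These results do not settle every form of the question. In particular, we do not know whether $8/3$ can be lowered to $2$ in Theorem \ref{T:3}. The proofs need the coefficients to be independent of time, as in \cite{lo}, so they do not recover the time-dependent results of \cite{ekpv,ng,wz}.

The method is to use $f$ as the initial datum of the wave equation $\partial_s^2v+Lv=0$. Because $f$ is a time slice of a parabolic solution, $v$ is an entire function of $s$ of order two. If $f$ is small on a ball, finite speed of propagation keeps $v$ small there for a short time. The three circles theorem then extends this time by as large a factor as we wish. So a failure of \eqref{E:G} means that the wave does not reach $y$ even when it is given many times the time it should need. Each theorem follows by showing that it does.

Several ingredients are classical. The formula which expresses heat flow through waves was used by Kannai \cite{kan}, and the functional calculus based on finite speed is that of Cheeger, Gromov and Taylor \cite{cgt}. For imaginary $s$, $v$ is an elliptic extension of the kind used by Landis and Oleinik \cite{lo} and Lin \cite{lin}, and recently by Arya and Banerjee \cite{ab} for ancient solutions. Those arguments go on to use elliptic unique continuation, which is not available for measurable $A$.

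Section \ref{S:2} contains the estimate for the wave and the proof of Theorem \ref{T:1}. Theorems \ref{T:2}, \ref{T:3} and \ref{T:4} are proved in sections \ref{S:3}, \ref{S:4} and \ref{S:5}. Unless we say otherwise, constants $C$ may depend on the equation, $T$ and $u$, but not on the parameters $y$, $r$, $R$, $S$, $s$ and $\Lambda$.

\section{Proof of Theorem \ref{T:1}}\label{S:2}
We first recall some facts about the wave equation. The operator $L$ is the sum of a nonnegative self-adjoint operator in $L^2(\mu)$, with form domain $H^1$, and a bounded operator from $H^1$ to $L^2$. Hence $-L$ generates a cosine function $W(s)$ \cite[\S3.14]{abhn}. That is, $w=W(s)g$ solves
\[
\partial_s^2w+Lw=0\ ,\quad w(0)=g\ ,\quad \partial_sw(0)=0\ ,
\]
$W$ is even and strongly continuous, $\|W(s)\|\le Ce^{C|s|}$, and
\begin{gather}
2W(s)W(\sigma)=W(\sigma+s)+W(\sigma-s)\ ,\label{E:dal}\\
e^{-tL}g=\int_\R G_t(s)W(s)g\,ds\ ,\quad G_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}\ .\label{E:wei}
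\end{gather}
For a unit vector $e$ we have $2|\partial_sw\,A\nabla w\cdot e|\le M\left(\rho|\partial_sw|^2+A\nabla w\cdot\nabla w\right)$. So the local energy inequality, in which no coefficient is differentiated, shows that the speed of propagation is at most $M$. Therefore
\begin{equation}\label{E:fs}
\|W(s)g\|_{L^2(B_r(y))}\le Ce^{C|s|}\|g\|_{L^2(B_{r+M|s|}(y))}\ .
\end{equation}
This defines $W(s)$ on $L^2_{loc}$, and \eqref{E:dal} and \eqref{E:wei} extend to bounded $g$ by truncation. Since bounded solutions of the Cauchy problem are unique, $f=e^{-\tau L}u(\cdot,T-\tau)$ when $0<\tau<T$.

The two Lemmas in this section hold for every equation \eqref{E:eq}, and all four theorems depend on them.

\begin{lemma}\label{L:slow}
There is $S_0$ with the following property. If $S\ge S_0$, $0<r\le S$, $y\in\Rn$ and
\[
\|f\|_{L^2(B_r(y))}\le\left(\frac r{11MS}\right)^{34S^2/T}\ ,
\]
then $\|W(s)f\|_{L^2(B_{r/2}(y))}\le e^{-S^2/T}$ for $|s|\le S$. Moreover, $u\equiv0$ when $f=0$.
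\end{lemma}
\begin{proof}
Let $\tau=T/2$, $g=u(\cdot,T-\tau)$ and
\[
v(z)=\int_\R G_\tau(\sigma-z)W(\sigma)g\,d\sigma\ ,\quad z\in\C\ .
\]
We have $|G_\tau(\sigma-z)|=e^{(\operatorname{Im}z)^2/4\tau}G_\tau(\sigma-\operatorname{Re}z)$ and $g$ is bounded. By \eqref{E:fs}, $v$ is an entire function with values in $L^2_{loc}$, and
\begin{equation}\label{E:growth}
\|v(z)\|_{L^2(B_{r/2}(y))}\le C(1+r)^{n/2}e^{C|z|+|z|^2/2T}\le C'(1+r)^{n/2}e^{|z|^2/T}\ .
\end{equation}
From \eqref{E:dal}, \eqref{E:wei} and the evenness of $W$ and $G_\tau$, we get $v(s)=W(s)f$ for real $s$. Setting $\delta=r/2M$ and using \eqref{E:fs} again,
\begin{equation}\label{E:short}
\|v(s)\|_{L^2(B_{r/2}(y))}\le Ce^{Cr}\|f\|_{L^2(B_r(y))}\ ,\ \text{when}\ s\in[-\delta,\delta]\ .
\end{equation}

For $\theta\ge0$, define
\[
m(\theta)=\max_{|\zeta|=e^\theta}\ \log\left\|v\left(\tfrac\delta2(\zeta+\zeta^{-1})\right)\right\|_{L^2(B_{r/2}(y))}\ .
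\]
This function is convex by the three circles theorem. The map $\zeta\mapsto\frac\delta2(\zeta+\zeta^{-1})$ sends the unit circle to $[-\delta,\delta]$. It sends $|\zeta|=e^\theta$ to an ellipse with foci $\pm\delta$, whose major semiaxis lies between $\delta e^\theta/2$ and $\delta e^\theta$.

Take $\ell=\log(4MS/r)$. The ellipse with $\theta=\ell$ encloses $[-S,S]$, and the one with $\theta=\ell+1$ lies in the disc $|z|^2\le4e^2S^2\le30S^2$. Also, $\ell+1\le\log(11MS/r)$. When $S_0$ is large, \eqref{E:growth}, \eqref{E:short} and the hypothesis give
\[
m(\ell+1)\le31S^2/T\quad\text{and}\quad m(0)\le-33(\ell+1)S^2/T\ .
\]
Hence
\[
m(\ell)\le\frac{m(0)+\ell\, m(\ell+1)}{\ell+1}\le-2S^2/T\ ,
\]
and the first claim follows from the maximum principle.

If $f=0$, define $v$ as above with any $\tau\in(0,T)$. Then $v$ vanishes on $\R$. Differentiating at $z=0$, we find that all the moments of $\sigma\mapsto G_\tau(\sigma)W(\sigma)g$ vanish. The Fourier transform of this continuous function is entire, so the function is zero. Taking $\sigma=0$ gives $u(\cdot,T-\tau)=0$.
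\end{proof}

We mostly use Lemma \ref{L:slow} in the following form.

\begin{lemma}\label{L:main}
Given $\Lambda\ge1$, set $N=34\Lambda^2\log_2(22M\Lambda)$. If $R\ge S_0$, $1\le r\le R/2$, $y\in\Rn$ and $\|f\|_{L^2(B_r(y))}\le(r/R)^{NR^2/T}$, then
\begin{equation}\label{E:small}
\|W(s)f\|_{L^2(B_{1/2}(y))}\le e^{-R^2/T}\ ,\ \text{when}\ |s|\le\Lambda R\ .
\end{equation}
\end{lemma}
\begin{proof}
Take $S=\Lambda R$ in Lemma \ref{L:slow}. Since $R/r\ge2$, we have $\log(11M\Lambda R/r)\le\log_2(22M\Lambda)\log(R/r)$.
\end{proof}

To prove \eqref{E:G}, it therefore suffices to find one $\Lambda$ for which \eqref{E:small}, with $R=|y|$, is false for all large $|y|$.

\begin{proof}[Proof of Theorem \ref{T:1}]
In this proof the constants depend only on $n$ and $M$. Now $L$ is self-adjoint and nonnegative, $f\in L^1\cap L^\infty$ and $W(s)=\cos(s\sqrt L)$. The kernel $K_t$ of $e^{-tL}$ with respect to $\mu$ is symmetric, and for some $\alpha>0$
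\begin{gather*}
C^{-1}t^{-n/2}e^{-C|x-x'|^2/t}\le K_t(x,x')\le Ct^{-n/2}\ ,\\
|K_t(x,x')-K_t(x,0)|\le Ct^{-n/2}\left(|x'|/\sqrt t\right)^\alpha\ .
\end{gather*}
These are the estimates of Nash and Aronson \cite{ar}; see \cite{pe,stu} for the weight $\rho$. Set $Q=\int f\,d\mu$. By dominated convergence, as $t\to\infty$,
\begin{equation}\label{E:asym}
\begin{gathered}
\|e^{-tL}f-QK_t(\cdot,0)\|_\infty=o(t^{-n/2})\ ,\\
\|e^{-tL}f\|_2^2=\iint K_{2t}(x,x')f(x)f(x')\,d\mu\,d\mu=Q^2K_{2t}(0,0)+o(t^{-n/2})\ .
\end{gathered}
\end{equation}
In particular, for large $R$,
\begin{equation}\label{E:heatlow}
|e^{-R^2L}f|\ge C^{-1}|Q|R^{-n}\quad\text{in }B_{2R}\ .
\end{equation}
Consider the operator
\[
J=(1+R^2L)^{-n}=\frac1{(n-1)!}\int_0^\infty t^{n-1}e^{-t}e^{-tR^2L}\,dt\ .
\]
The norm of $e^{-tL}$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$ is at most $Ct^{-n/4}$. Thus $\|J\|_{L^2\to L^\infty}\le CR^{-n/2}$. By \eqref{E:asym} and dominated convergence, also $\|Jf\|_2\le C|Q|R^{-n/2}$ for large $R$.

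Let $\chi\in C_0^\infty(-1,1)$ be even, with $0\le\chi\le1$ and $\chi=1$ near $0$. Set
\[
w=\int\chi(\sigma/\Lambda)G_1(\sigma)W(R\sigma)f\,d\sigma=e^{-R^2L}f-E_\Lambda(R\sqrt L)f\ ,
\]
where $E_\Lambda$ is the Fourier transform of $(1-\chi(\cdot/\Lambda))G_1$. The latter function tends to zero in the Schwartz class as $\Lambda\to\infty$. Hence so does $\e(\Lambda)=\sup_\omega(1+\omega^2)^{2n}|E_\Lambda(\omega)|$. By the spectral theorem,
\[
\|E_\Lambda(R\sqrt L)f\|_\infty\le\|J\|_{L^2\to L^\infty}\,\e(\Lambda)\,\|Jf\|_2\le C\e(\Lambda)|Q|R^{-n}\ .
\]
Comparing with \eqref{E:heatlow}, we can fix $\Lambda=\Lambda(n,M)$ so that $|w|\ge C^{-1}|Q|R^{-n}$ in $B_{2R}$ for all large $R$. On the other hand, \eqref{E:small} with $R=|y|$ would give $\|w\|_{L^2(B_{1/2}(y))}\le e^{-R^2/T}$. So \eqref{E:small} fails for large $|y|$, and Lemma \ref{L:main} gives \eqref{E:G}.
\end{proof}

\section{Proof of Theorem \ref{T:2}}\label{S:3}
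The next two Lemmas transfer the smallness of the wave to a solution of $(L+\lambda)F=f$. We state them in two settings, the second of which is needed for Theorem \ref{T:4}:
\begin{itemize}
\item[(a)] $\lambda>\lambda_0$ and $F=\int_0^\infty e^{-\lambda t}e^{-tL}f\,dt$.
\item[(b)] $b=0$, $c\le0$, $f\in L^2$, $\lambda\in\C\setminus(-\infty,0]$ and $F=(L+\lambda)^{-1}f$.
\end{itemize}
In (a) the integral converges uniformly, because $\|e^{-tL}f\|_\infty\le e^{\lambda_0t}\|f\|_\infty$ by the maximum principle. In both cases $F\in H^1_{loc}$ is a weak solution of $(L+\lambda)F=f$. Constants may now depend on $\lambda$.

\begin{lemma}\label{L:res}
Assume \textup{(a)} or \textup{(b)}. Given $\kappa>0$, there is $\Lambda$ such that, for all large $R$ and all $y$, \eqref{E:small} implies $\|F\|_{L^2(B_{1/2}(y))}\le e^{-\kappa R}$.
\end{lemma}
\begin{proof}
In case (a), let $a=(\kappa+1)/(\lambda-\lambda_0)$. The times $t\ge aR$ contribute at most $Ce^{-(\kappa+1)R}$ to $F$. When $t\le aR$, $|s|\ge\Lambda R$ and $\Lambda\ge16aC$, we have
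\[
G_t(s)e^{C|s|}=\sqrt2\,G_{2t}(s)e^{C|s|-s^2/8t}\le\sqrt2\,G_{2t}(s)e^{-\Lambda^2R/16a}\ .
\]
Since $f$ is bounded, \eqref{E:wei}, \eqref{E:fs} and \eqref{E:small} give, for these $t$,
\[
\|e^{-tL}f\|_{L^2(B_{1/2}(y))}\le e^{-R^2/T}+Ce^{-\Lambda^2R/16a}\ .
\]
The integral of $e^{-\lambda t}$ over $(0,aR)$ is at most $aRe^{|\lambda|aR}$, so it suffices to take $\Lambda$ large.

In case (b), write $\lambda=k^2$ with $\operatorname{Re}k>0$. Then $F=k^{-1}\int_0^\infty e^{-ks}W(s)f\,ds$ and $\|W(s)f\|_2\le\|f\|_2$. Any $\Lambda\ge(\kappa+1)/\operatorname{Re}k$ will do.
\end{proof}

\begin{lemma}\label{L:orth}
Assume \textup{(a)} or \textup{(b)}. Let $h$ be a possibly complex solution of \eqref{E:adj} such that $\|h\|_{L^2(B_R)}\le Ce^{CR}$ for all $R$, $fh\in L^1$ and $\int fh\,d\mu\ne0$. Then \eqref{E:A} holds for some $N$.
\end{lemma}
\begin{proof}
Let $\eta\in C_0^\infty(B_{2R+1})$ satisfy $0\le\eta\le1$, $\eta=1$ in $B_{2R}$ and $|\nabla\eta|\le2$. Test the equation of $F$ with $\eta h$, test \eqref{E:adj} with $\eta F$ and subtract. This gives
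\[
\int\eta fh\,d\mu=\int\left(hA\nabla F-FA\nabla h+Fhb\right)\cdot\nabla\eta\,dx\ .
\]
By Caccioppoli's inequality for $F$ and $h$, there is $C_1$ such that, with $D=B_{2R+2}\setminus B_{2R-1}$ and $R\ge1$,
\begin{equation}\label{E:green}
\left|\int\eta fh\,d\mu\right|\le e^{C_1R}\left(\|F\|_{L^2(D)}+\|f\|_{L^2(D)}\right)\ .
\end{equation}

Take $\Lambda$ from Lemma \ref{L:res} with $\kappa=C_1+1$, and then $N$ from Lemma \ref{L:main}. Suppose that $\|f\|_{L^2(B_{3R}\setminus B_R)}\le2^{-NR^2/T}$ along a sequence $R\to\infty$. Lemma \ref{L:main} with $r=R/2$ then applies at every $y\in D$. Covering $D$ by balls of radius $1/2$, we get $\|F\|_{L^2(D)}\le CR^ne^{-\kappa R}$. The right hand side of \eqref{E:green} tends to zero along the sequence, and so $\int fh\,d\mu=0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
Harnack's inequality on unit balls shows that positive solutions of \eqref{E:adj} satisfy $h(x)\le Ce^{C|x|}h(0)$. The second claim is therefore a case of Lemma \ref{L:orth}.

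For the first, take $F$ as in (a). Then $F(x)=\int\Gamma(x,x')f(x')\,d\mu(x')$, where $\Gamma$ is the minimal positive Green function of $L+\lambda$. We use three standard properties of $\Gamma$ (see \cite{st} for the local estimates). The function $\Gamma(x,\cdot)$ solves \eqref{E:adj} away from $x$, its integral is at most $1/(\lambda-\lambda_0)$, and $\Gamma(x,x')\ge1/C$ when $|x-x'|=1$.

Let $h_x=\Gamma(x,\cdot)/\Gamma(x,0)$ be the Martin kernel. For $|x|\ge4$, chains of Harnack inequalities give
\[
\Gamma(x,0)\ge e^{-C|x|}\quad\text{and}\quad h_x(x')\le Ce^{C|x'|}\ \text{when}\ |x'|\le|x|/2\ .
\]
Since $f$ decays superexponentially,
\[
\int_{|x'|>|x|/2}h_x|f|\,d\mu\le Ce^{C|x|}\sup_{|x'|>|x|/2}|f(x')|\longrightarrow0\ ,\ \text{as}\ |x|\to\infty\ .
\]
By the interior H\"older and energy estimates, every sequence $x_k\to\infty$ has a subsequence along which $h_{x_k}$ converges locally uniformly to a positive solution $h$ of \eqref{E:adj}. Along it, dominated convergence gives
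\[
F(x_k)/\Gamma(x_k,0)\longrightarrow\int fh\,d\mu\ne0\ .
\]
Hence $\liminf_{|x|\to\infty}|F(x)|/\Gamma(x,0)>0$, and there is $C_2$ such that $\|F\|_{L^2(B_{1/2}(y))}\ge e^{-C_2|y|}$ for large $|y|$. Take $\Lambda$ from Lemma \ref{L:res} with $\kappa=C_2+1$. Then \eqref{E:small} with $R=|y|$ fails for large $|y|$, and Lemma \ref{L:main} gives \eqref{E:G}.
\end{proof}

\section{Proof of Theorem \ref{T:3}}\label{S:4}
Until the last claim of the theorem is considered, $L=-\rho^{-1}\Delta$. This operator is self-adjoint, nonnegative and injective in $L^2(\mu)$, and its domain is $H^2$. We write $\|\cdot\|$ for the norm of $L^2(\Rn)$ and $\jx=(1+|x|^2)^{1/2}$. Let $\mathcal D$ be the space of those $w\in H^2$ for which $\jx^aw$ and $\jx^a\Delta w$ are in $L^2$ for all $a$.

Since $|Lw|$ and $|\Delta w|$ are comparable, a weighted inequality for $\Delta$ is also one for $L$. It can then be iterated to powers of $L$ without differentiating $\rho$. The two inequalities we need are of a well known type; see \cite{abg} for the first and \cite{me,bk} for the second. We include the short proofs. We also use Hardy's inequality in the form
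\begin{equation}\label{E:hardy}
\||x|^{-1/4}w\|\le C\|w\|^{3/4}\|\nabla w\|^{1/4}\ ,\quad w\in H^1\ .
\end{equation}

\begin{lemma}\label{L:carl}
There is $C=C(n,M)$ such that the following holds for $w\in\mathcal D$.
\begin{itemize}
\item If $a\in\Z-\frac14$, and either $a\ge-\frac14$ or $w$ vanishes near the origin, then
\begin{equation}\label{E:power}
\||x|^aw\|\le C\||x|^{a+2}Lw\|\ .
\end{equation}
\item If $e^{k\jx^{4/3}}(|w|+|\Delta w|)\in L^2$ for all $k$, then
\begin{equation}\label{E:expo}
\beta\|e^{\beta\jx^{4/3}}w\|\le C\|e^{\beta\jx^{4/3}}\Delta w\|\ ,\ \text{when}\ \beta\ge C\ .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
We may work with Lebesgue measure and real $w$. Caccioppoli's inequality gives $\nabla w$ the same decay as $w$ and $\Delta w$, so we may assume that $w\in C_0^\infty$.

For \eqref{E:power} we may also assume that $w$ vanishes near the origin. Indeed, when $a\ge-\frac14$, a cutoff at $|x|\sim\e$ produces errors of size $\e^a\|w\|_{L^2(B_\e)}+\e^{a+1}\|\nabla w\|$, which tend to zero. Now expand $w$ in spherical harmonics $Y_l$ and take the Mellin transform in $|x|$. We have
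\[
\Delta\left(|x|^\gamma Y_l\right)=(\gamma-l)(\gamma+l+n-2)|x|^{\gamma-2}Y_l\ ,
\]
and Plancherel's theorem for $\||x|^aw\|$ involves the line $\operatorname{Re}\gamma=-a-n/2$. This line is at distance $1/4$ from the integers. Hence $\||x|^aw\|\le16\||x|^{a+2}\Delta w\|$.

For \eqref{E:expo}, set $\Psi=\beta\jx^{4/3}$ and $V=e^\Psi w$. The symmetric and antisymmetric parts of $e^\Psi\Delta e^{-\Psi}$ are $\Delta+|\nabla\Psi|^2$ and $-2\nabla\Psi\cdot\nabla-\Delta\Psi$. Computing their commutator,
\begin{align*}
\|e^\Psi\Delta w\|^2&\ge\int4D^2\Psi\nabla V\cdot\nabla V+\left(4D^2\Psi\nabla\Psi\cdot\nabla\Psi-\Delta^2\Psi\right)V^2\,dx\\
&\ge\frac1C\left(\beta\int_{B_2}|\nabla V|^2\,dx+\beta^3\int\frac{|x|^2}{\jx^2}V^2\,dx\right)-C\beta\|V\|^2\ .
\end{align*}
Here we used that $D^2\Psi\ge\frac49\beta\jx^{-2/3}I$ and $|\nabla\Psi|=\frac43\beta|x|\jx^{-2/3}$. Integrating $\dv(x\eta V^2)$, where $\eta\in C_0^\infty(B_2)$ equals $1$ in $B_1$, gives
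\[
\int_{B_1}V^2\,dx\le C\int_{|x|>1}V^2\,dx+C\|\nabla V\|_{L^2(B_2)}\|xV\|_{L^2(B_2)}\ .
\]
So the expression in large parentheses is at least $\beta^2\|V\|^2/C$ when $\beta\ge1$, and \eqref{E:expo} follows.
\end{proof}

We also need a consequence of finite speed. If $\Phi$ is even and its Fourier transform is in $C_0^\infty[-1,1]$, then $\Phi(s\sqrt L)$ is an average of the operators $W(s\sigma)$, $|\sigma|\le1$. It therefore enlarges supports by at most $Ms$. The same is true for every even entire $\Phi$ of exponential type at most $1$ which is bounded on $\R$. To see this, multiply $\Phi$ by $\Phi_0(\e\,\cdot)$, where $\Phi_0$ is of the first kind and $\Phi_0(0)=1$, and let $\e\to0$. For such $\Phi$,
\begin{equation}\label{E:tail}
\|\Phi(s\sqrt L)f\|_{L^2(|x|>r)}\le\|\Phi\|_\infty\|f\|_{L^2(|x|>r/2)}\ ,\ \text{when}\ r\ge2Ms\ .
\end{equation}

For each $j\ge1$, fix a real even function $\varphi_j$ with Fourier transform in $C_0^\infty[-1,1]$ and with $1-\varphi_j(\omega)=O(\omega^{2j})$ at the origin. One may take $\varphi_j=1-(1-\Phi_0(\cdot/j))^j$ with $\Phi_0$ real. Set
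\[
\psi_j(\omega)=\frac{1-\varphi_j(\omega)}{\omega^{2j}}\quad\text{and}\quad\nu_j(s)=\|\varphi_j(s\sqrt L)f\|\ .
\]
The next Lemma replaces the hypothesis $\int f\,d\mu\ne0$. It is a doubling property for the spectral measure of $f$ at zero energy.

\begin{lemma}\label{L:doub}
Assume that $f\ne0$ and $|f|\le Ce^{-|x|^q}$, $q>4/3$. Then there are $j\ge1$ and $C$ such that, for all large $s$,
\begin{equation}\label{E:doub}
C^{-1}s^{-2j}\le\|(1+s^2L)^{-j}f\|\le C\nu_j(s)\ .
\end{equation}
\end{lemma}
\begin{proof}
The first inequality holds for every $j$, since $1+s^2L\le s^2(1+L)$ when $s\ge1$. For $1\le i\le j$ and $s\ge1$, let $w=s^{2i}\Phi(s\sqrt L)f$, where $\Phi(\omega)=(1-\varphi_j(\omega))/\omega^{2i}$. Then $L^iw=f-\varphi_j(s\sqrt L)f$, and $w,Lw,\dots,L^{i-1}w$ are in $\mathcal D$ by \eqref{E:tail}. Apply \eqref{E:power} $i$ times, and use \eqref{E:tail} for the part of $\varphi_j(s\sqrt L)f$ outside $B_{2Ms}$. For $a=-\frac14,\frac34,\frac74,\dots$, this gives
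\begin{equation}\label{E:iter}
\||x|^aw\|\le C_{a,j}\left(1+s^{a+2i}\nu_j(s)\right)\ .
\end{equation}

Suppose first that for some $j$ we have $s^{2j-1/4}\nu_j(s)\ge1$ for all large $s$. Taking $i=j$ and $a=-\frac14$, and using \eqref{E:tail} outside $B_{2Ms}$, we get
\[
s^{2j}\|\psi_j(s\sqrt L)f\|=\|w\|\le Cs^{1/4}\||x|^{-1/4}w\|+C\le Cs^{2j}\nu_j(s)\ .
\]
The identity $1=\varphi_j+\omega^{2j}\psi_j$ shows that $(1+\omega^2)^{-j}\le|\varphi_j|+|\psi_j|$, and \eqref{E:doub} follows.

Otherwise, for every $j$ there is a sequence $s\to\infty$ along which $\nu_j(s)\le s^{1/4-2j}$. We show that then $f=0$. Given $i\ge1$ and $a\ge\frac34$ as above, choose $j$ with $2j-\frac14\ge a+2i$. By \eqref{E:iter} with the exponents $-\frac14$ and $a$, the norm $\|\jx^aw\|$ stays bounded along the corresponding sequence. The symbol $(1-\varphi_j(s\omega))/\omega^{2i}$ of $w$ tends to $\omega^{-2i}$ for $\omega>0$, and $L$ is injective. Fatou's lemma for the spectral measure shows that $f_i=L^{-i}f$ exists in $L^2$. Then $w=(1-\varphi_j(s\sqrt L))f_i$ tends to $f_i$ in $L^2$, and so $\jx^af_i\in L^2$.

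Thus every $f_i$, $i\ge1$, is in $\mathcal D$. The constant in \eqref{E:power} does not depend on $a$. Hence, for large $a\in\Z-\frac14$,
\[
\||x|^af_i\|\le C^i\||x|^{a+2i}f\|\le C_i^{\,a}a^{a/q}\ .
\]
Choosing $a$ comparable to a small multiple of $r^q$, we find that $\|f_i\|_{L^2(|x|>r)}\le C_ie^{-r^q/C_i}$. Since $q>4/3$, \eqref{E:expo} applies to each $f_i$, and iterating it gives
\begin{equation}\label{E:nil}
\|f_i\|\le(C/\beta)^i\|e^{\beta\jx^{4/3}}f\|\quad\text{for all}\ i\ge1\ ,
\end{equation}
with $C$ independent of $i$ and $\beta$. Letting $i\to\infty$, we see that the spectral measure of $f$ with respect to $L$ is carried by $[\beta/C,\infty)$. As $\beta$ is arbitrarily large, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
We begin with the first claim. By Lemma \ref{L:slow}, $f\ne0$. Take $j$ from Lemma \ref{L:doub}, and drop it from the notation for $\varphi_j$, $\psi_j$ and $\nu_j$. Let $\Lambda\ge1$, $R=|y|$ and $s=\Lambda R$. Assume that \eqref{E:small} holds with $2\Lambda$ in place of $\Lambda$. By Lemma \ref{L:main}, it suffices to reach a contradiction for one fixed $\Lambda$ and all large $R$.

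Set $w=\varphi(s\sqrt L)^2f$. The Fourier transform of $\omega^{2i}\varphi^2$ is supported in $[-2,2]$, and $\omega^{2i}\varphi$ is bounded. So for every $i\ge0$ we have $L^iw\in\mathcal D$ and
\begin{equation}\label{E:w}
\|L^iw\|\le C_is^{-2i}\nu(s)\ ,\quad\|L^iw\|_{L^2(B_{1/2}(y))}\le C_ie^{-R^2/T}\ .
\end{equation}
Let $d=|x-y|$, and let $\eta$ be a smooth cutoff which is $0$ when $d\le1/4$ and $1$ when $d\ge1/3$. Apply \eqref{E:power}, centered at $y$, to $\eta L^iw$. The terms containing derivatives of $\eta$ are controlled by \eqref{E:w} and Caccioppoli's inequality. For $a\in\Z-\frac14$, we obtain
\[
\|d^a\eta L^iw\|\le C\|d^{a+2}\eta L^{i+1}w\|+C_{a,i}e^{-R^2/T}\ .
\]
Also, \eqref{E:hardy}, \eqref{E:w} and the inequality $\|\nabla g\|^2\le C\|g\|\|Lg\|$ give
\[
\|d^{-1/4}L^iw\|\le C_is^{-2i-1/4}\nu(s)\ .
\]
Let $k=j+1$. Starting from $a=-2k-\frac14$ and iterating $k$ times, we get for $0\le i\le j$
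\[
\|d^{-2k-1/4}\eta L^iw\|\le Cs^{-2i-2k-1/4}\nu(s)+Ce^{-R^2/T}\ .
\]
In $B_{2MR}$ we have $d\le3MR$. By \eqref{E:doub}, $\nu(s)\ge s^{-2j}/C$, so the terms containing $e^{-R^2/T}$ are negligible when $R$ is large in terms of $\Lambda$. Using \eqref{E:w} once more where $\eta\ne1$, we conclude that
\begin{equation}\label{E:flat}
R^{2i}\|L^iw\|_{L^2(B_{2MR})}\le C\Lambda^{-2k}\nu(s)\ ,\ \text{when}\ 0\le i\le j\ .
\end{equation}

Now decompose $f=\varphi(R\sqrt L)f+R^{2j}L^j\psi(R\sqrt L)f$ and pair it with $w$:
\[
\nu(s)^2=\langle w,f\rangle=\langle w,\varphi(R\sqrt L)f\rangle+\langle R^{2j}L^jw,\psi(R\sqrt L)f\rangle\ .
\]
Both $|\varphi|$ and $|\psi|$ are at most $C(1+\omega^2)^{-j}$. So by \eqref{E:doub}, the norms of $\varphi(R\sqrt L)f$ and $\psi(R\sqrt L)f$ are at most
\[
C\|(1+R^2L)^{-j}f\|\le C\Lambda^{2j}\|(1+s^2L)^{-j}f\|\le C\Lambda^{2j}\nu(s)\ .
\]
By \eqref{E:tail}, their norms outside $B_{2MR}$ are at most $Ce^{-R}$. We use \eqref{E:flat} inside $B_{2MR}$ and \eqref{E:w} outside, and find that
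\[
\nu(s)^2\le C\Lambda^{-2}\nu(s)^2+Ce^{-R}\nu(s)\ ,
\]
where $C$ does not depend on $\Lambda$ or $R$. Fix $\Lambda$ with $C\Lambda^{-2}\le1/2$. Then $\nu(\Lambda R)\le Ce^{-R}$, which contradicts \eqref{E:doub} for large $R$. This proves the first claim. The second follows from it by taking $r=|y|/2$ in \eqref{E:G}.

For the third claim, $L=-\rho^{-1}(\Delta+c)$. Multiplying $u$ by $e^{-M^2t}$ and enlarging $M$, we may assume that $c\le0$, so that $L\ge0$. Fix $\gamma$ with $4/3<\gamma<p/2$. For large $|y|$, Lemma \ref{L:slow} applies with $r=|y|/2$ and $S=|y|^\gamma$. For each $i\ge1$ there is a polynomial $P_i$ such that
\[
f_i:=(L+1)^{-i}f=\int_0^\infty P_i(s)e^{-s}W(s)f\,ds\ .
\]
Splitting the integral at $s=S$ gives $\|f_i\|_{L^2(B_1(y))}\le C_ie^{-|y|^\gamma/2}$. With $f_0=f$, we have $|\Delta f_i|\le C(|f_{i-1}|+|f_i|)$. So \eqref{E:expo} applies to $f_i$, and for large $\beta$ the term containing $|f_i|$ can be absorbed on the left. This yields \eqref{E:nil} for the present functions $f_i$. As before $f=0$, and $u\equiv0$ by Lemma \ref{L:slow}.
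\end{proof}

\section{Proof of Theorem \ref{T:4}}\label{S:5}
We apply Lemma \ref{L:orth} to Bloch solutions with complex quasimomentum. The use of analytic continuation in the quasimomentum goes back to Thomas \cite{th}.

\begin{proof}[Proof of Theorem \ref{T:4}]
It suffices to prove the first claim. As in the last section we may assume that $c\le0$, and $f\ne0$ by Lemma \ref{L:slow}.

For $k\in\C^n$, let $L(k)=e^{-ik\cdot x}Le^{ik\cdot x}$ act on $\Z^n$-periodic functions, defined through its form on $H^1(\Rn/\Z^n)$. This is a holomorphic family of type (B) with compact resolvent, and it is self-adjoint for real $k$. We use two standard facts.
\begin{itemize}
\item If $E$ is an eigenvalue of $L(k)$ for all $k$ in a subset of $\Rn$ of positive measure, then $E$ is an eigenvalue of $L$ \cite[Theorem XIII.85]{rs}.
\item Along a real line $k=k_0+\zeta e$, the eigenvalues $E_l(\zeta)$ and an orthonormal basis of eigenfunctions $\phi_l(\zeta)$ can be chosen so that each pair is holomorphic in a connected neighborhood of the real axis \cite[Ch. VII, \S3.5 and \S4.8]{ka}.
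\end{itemize}

The Bloch transform $f_k(x)=\sum_{m\in\Z^n}f(x+m)e^{-ik\cdot(x+m)}$ determines $f$, so $f_{k_0}\ne0$ for some $k_0\in\Rn$. Given an eigenvalue $E$ of $L(k_0)$, consider the closed set of unit vectors $e$ such that $E$ is an eigenvalue of $L(k_0+\zeta e)$ for all real $\zeta$. It has measure zero in the sphere, by the first fact and the hypothesis on $L$. There are countably many $E$, so we can choose $e$ outside all these sets. Then none of the functions $E_l(\zeta)$ is constant.

Define
\[
h_l(\zeta)=e^{i(k_0+\zeta e)\cdot x}\phi_l(\zeta)\quad\text{and}\quad\alpha_l(\zeta)=\int_{\Rn}fh_l(\zeta)\,d\mu\ .
\]
Then $Lh_l(\zeta)=E_l(\zeta)h_l(\zeta)$, and the norm of $h_l(\zeta)$ in $L^2(B_R)$ grows at most exponentially in $R$. Since $f$ decays superexponentially, $\alpha_l$ is holomorphic. Since $f$ is real, the numbers $\alpha_l(0)$ are the conjugates of the coefficients of $f_{k_0}$ in the basis $\phi_l(0)$. So $\alpha_l(0)\ne0$ for some $l$.

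By the open mapping theorem, there is $\zeta$ near $0$ such that $E_l(\zeta)\notin\R$ and $\alpha_l(\zeta)\ne0$. Case (b) of Lemma \ref{L:orth}, with $\lambda=-E_l(\zeta)$ and $h=h_l(\zeta)$, now gives \eqref{E:A}.
\end{proof}

\end{document}
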